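\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ii}{{\bf i}}
\renewcommand{\Re}{\mathbf{Re}\,}
\renewcommand{\Im}{\mathbf{Im}\,}
\newcommand{\SYM}{\mathcal{S}}
\newcommand{\ONES}{\mathbf{e}}
\newcommand{\DEFECT}{\mathbf{d}}
\newcommand{\PROOFstart}{\noindent{\bf Proof}\\}
\newcommand{\PROOFend}{$\blacksquare$\medskip}

\begin{document}

\title{Martin's uniqueness problem for coupled channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reconstruction of a symmetric unitary matrix $S=I+2\Ii T$ of size $N$ from the moduli $B_{i,j}=|T_{i,j}|$, under the Newton--Martin condition $\sin\mu=\max_{i,j}[B^2]_{i,j}/B_{i,j}<1$. We show that every choice of signs for the entries of $\Re T$ is then realized. The coupled channel form of Martin's uniqueness conjecture says that it is realized only once. We prove this when the operator norm of $B$ is at most $1/2$, and more generally when $2\|B\|\sin\mu<1$. In general it is false, and the constant $1/2$ is sharp: for every $N\geq7$ and every $b\in(1/2,1)$ we construct three inequivalent matrices with the same moduli and the same signs, for which $\sin\mu<1$ and $\|B\|=b$.
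\end{abstract}

{\bf MSC-class:}\ \ 81U20, 81U40, 15A29, 58K05

\section{Introduction}

Scattering in $N$ coupled channels, if invariant under time reversal, is described by a symmetric unitary matrix $S=I+2\Ii T$ of size $N$. The cross sections provide only the matrix $B=f(S)$ with entries
\begin{equation}
\label{eq_f}
B_{i,j}=|T_{i,j}| .
\end{equation}
If these are all positive, one forms the {\sl Newton--Martin parameter}
\begin{equation}
\label{eq_mu}
\sin\mu=\max_{i,j}\ \frac{1}{B_{i,j}}\sum_{k=1}^N B_{i,k}B_{j,k} .
\end{equation}
When $\sin\mu<1$, unitarity prevents every entry of $\Re T$ from vanishing. The matrices with given cross sections then fall into classes labelled by the signs of these entries. We address the following question.
\smallskip

\noindent{\bf (*)} {\sl Suppose that $\sin\mu<1$. Do the moduli $|T_{i,j}|$ and the signs of $\Re T_{i,j}$ determine $S$?}
\smallskip

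The question comes from phase shift analysis. For one spinless channel with rotational symmetry the indices are directions, $T$ is a continuous function of the scattering angle, and the sum in (\ref{eq_mu}) becomes an integral over the sphere. Crichton \cite{Cr66} showed that the cross section need not determine such an amplitude. If $\sin\mu<1$, however, continuity leaves a single overall sign, and Newton \cite{Ne68} and Martin \cite{Ma69} proved that an amplitude exists; see also \cite{AJW72}. Martin proved that it is unique up to this sign for $\sin\mu<0.79$, and conjectured that $\sin\mu<1$ is enough. Gangal and Kupsch \cite{GK84} reached $0.86$. A recent account of the problem is given in \cite{DSZ23}.

For finite symmetric matrices the reconstruction problem was studied by Mennessier and Nuyts \cite{MN74} and by Auberson, Martin and Mennessier \cite{AMM91}. The latter found conditions under which there are $2^{N(N-3)/2}$ inequivalent solutions. This is the number obtained when each choice of signs carries exactly one solution. Thus (*) is the form which Martin's conjecture takes for coupled channels, and it asks whether this count holds in the whole domain $\sin\mu<1$.

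Our main result is that the answer to (*) is negative, and that the operator norm $\|B\|$, which always lies between $0$ and $\sin\mu$, has a sharp threshold. For $\|B\|\leq1/2$ each choice of signs carries exactly one solution, however close $\sin\mu$ is to $1$. For every $N\geq7$ and every value of $\|B\|$ in $(1/2,1)$ there are cross sections for which one choice of signs carries three inequivalent solutions. Existence, on the other hand, holds in the whole domain.

In our examples $\Re T$ has entries of both signs. We do not decide the original conjecture for one rotationally symmetric channel, nor (*) for the constant choice of signs. The examples do show that the constant sign version fails for matrices once an arbitrarily small, known absorption is allowed.

The paper is arranged as follows. Section \ref{sec_map} introduces the map $f$ and its defect. Section \ref{sec_positive} contains the existence and uniqueness theorems. The counterexamples are constructed in Section \ref{sec_main}, where some consequences are also discussed, and Section \ref{sec_conclusions} concludes.

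We write $I_m$ for the identity matrix of size $m$ and $J_m$ for the $m\times m$ matrix filled with ones. The operations $\Re$, $\Im$ and complex conjugation act on matrices entry by entry.

\section{The map of moduli}
\label{sec_map}

\subsection{Definitions}

The symmetric unitary matrices of size $N$ form a compact manifold $\SYM\cong U(N)/O(N)$ of dimension $N(N+1)/2$. Let $\Omega$ be the set of real symmetric $N\times N$ matrices with positive entries and with $\sin\mu<1$. It is open in a space of the same dimension.

\begin{definition}
A {\bf solution} for $B\in\Omega$ is a matrix $S\in\SYM$ with $f(S)=B$. A {\bf sign pattern} is a symmetric matrix $\epsilon$ with entries $\pm1$. A solution has the pattern $\epsilon$ if $\epsilon_{i,j}\,\Re T_{i,j}>0$ for all $i,j$.
\end{definition}

Note that $2\,\Re T=\Im S$. Write a solution as
\begin{equation}
T_{i,j}=\Ii B_{i,j}e^{-\Ii\chi_{i,j}}=B_{i,j}(\sin\chi_{i,j}+\Ii\cos\chi_{i,j}),
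\qquad -\pi<\chi_{i,j}\leq\pi .
\end{equation}
Unitarity means that $\Im T=TT^*$. The real part of this relation is
\begin{equation}
\label{eq_NM}
\cos\chi_{i,j}=\sum_k w_k\cos(\chi_{i,k}-\chi_{j,k}),
\qquad w_k=\frac{B_{i,k}B_{j,k}}{B_{i,j}},
\end{equation}
where the dependence of $w_k$ on $i,j$ is suppressed. Since $\sum_kw_k\leq\sin\mu<1$, no $\sin\chi_{i,j}$ vanishes. Hence every solution has a sign pattern.

The next notion is the counterpart, for the map (\ref{eq_f}), of the defect of a unitary matrix defined by Tadej and \.Zyczkowski \cite{TZ08}.

\begin{definition}
The {\bf defect} $\DEFECT(S)$ of a solution $S$ is the dimension of the kernel of the differential at $S$ of $f$, regarded as a map on $\SYM$.
\end{definition}

\subsection{Other forms of the condition $\sin\mu<1$}

\begin{lemma}
\label{lem_polygon}
Let $S\in\SYM$. Then $f(S)\in\Omega$ if and only if no diagonal entry of $S$ is real and, for all $i\neq j$, we have $S_{i,j}\neq0$ and
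\begin{equation}
\label{eq_polygon}
\sum_{k\neq i,j}|S_{i,k}||S_{j,k}|\ <\ \bigl(2-|1-S_{i,i}|-|1-S_{j,j}|\bigr)\,|S_{i,j}| .
\end{equation}
If the diagonal of $S$ is positive, the bracket in (\ref{eq_polygon}) equals $S_{i,i}+S_{j,j}$.
\end{lemma}

\PROOFstart
By unitarity $[B^2]_{i,i}=\Im T_{i,i}$. For $T_{i,i}\neq0$ this number is positive, and it is less than $|T_{i,i}|$ exactly when $\Re T_{i,i}\neq0$. For $i\neq j$ substitute $2B_{i,i}=|1-S_{i,i}|$ and $2B_{i,j}=|S_{i,j}|$ into $[B^2]_{i,j}<B_{i,j}$.
\PROOFend

For $B\in\Omega$ the Perron--Frobenius theorem gives a vector $v$ with positive entries such that
\begin{equation}
\label{eq_perron}
Bv=\|B\|\,v .
\end{equation}
Applying the entrywise inequality $B^2\leq\sin\mu\cdot B$ to $v$ we obtain $\|B\|\leq\sin\mu$.

\subsection{Trivial ambiguities}

\begin{definition}
Two solutions $S$, $S'$ are {\bf equivalent} if $S'=DSD$ or $S'=D\overline{S}D$ for some unitary diagonal matrix $D$.
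\end{definition}

The following count lies behind the number $2^{N(N-3)/2}$ of \cite{MN74,AMM91}. We check that it has no exceptions in $\Omega$.

\begin{lemma}
\label{lem_orbit}
For $N\geq3$ and $B\in\Omega$, every equivalence class of solutions has exactly $2^{2N}$ elements.
\end{lemma}

\PROOFstart
Let $S$ be a solution. Then $DSD$ is a solution if and only if each $D_{i,i}^2S_{i,i}$ equals $S_{i,i}$ or $\overline{S}_{i,i}$. These two numbers differ, so there are $4^N$ such matrices $D$. As $S$ has no zero entry, $DSD$ determines $D$ up to sign. This gives $2^{2N-1}$ solutions, and $\overline S$ gives as many.

If the two families met, there would be a unitary diagonal $D$ with $D^2SD^2=\overline S$. Then $O=DSD$ would be real, symmetric and orthogonal. For $i\neq j$, orthogonality of the rows of $O$, together with (\ref{eq_polygon}) and $1-|1-S_{i,i}|\leq|S_{i,i}|$, would give
\[
|O_{i,i}+O_{j,j}|\,|O_{i,j}|\ \leq\ \sum_{k\neq i,j}|O_{i,k}||O_{j,k}|\ <\ \bigl(|O_{i,i}|+|O_{j,j}|\bigr)|O_{i,j}| .
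\]
Any two diagonal entries of $O$ would thus have opposite signs, which is impossible for $N\geq3$.
\PROOFend

\section{Existence and uniqueness for given signs}
\label{sec_positive}

\subsection{Moduli of norm at most one half}

Both of our uniqueness arguments end with the same summation.

\begin{lemma}
\label{lem_sum}
Let $B\in\Omega$ and $\kappa>0$, and let $y$ be a complex symmetric matrix such that
\begin{equation}
\label{eq_y}
B_{i,j}|y_{i,j}|^2\ \leq\ \kappa\sum_kB_{i,k}B_{j,k}\,|y_{i,k}-y_{j,k}|^2
\qquad\mbox{for all } i,j .
\end{equation}
With $v$ as in (\ref{eq_perron}), put $Q=\sum_{i,j}v_iv_jB_{i,j}|y_{i,j}|^2$. Then
\begin{equation}
\label{eq_Q}
\bigl(1-2\kappa\|B\|\bigr)\,Q+2\kappa\sum_k\Bigl|\sum_iv_iB_{i,k}\,y_{i,k}\Bigr|^2\ \leq\ 0 .
\end{equation}
\end{lemma}

\PROOFstart
Multiply (\ref{eq_y}) by $v_iv_j$ and sum over $i,j$. Since $\sum_jv_jB_{j,k}=\|B\|v_k$, for each $k$ we have
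\[
\sum_{i,j}v_iB_{i,k}\,v_jB_{j,k}\,|y_{i,k}-y_{j,k}|^2
=2\|B\|\sum_iv_iv_kB_{i,k}|y_{i,k}|^2-2\Bigl|\sum_iv_iB_{i,k}\,y_{i,k}\Bigr|^2 .
\]
Summation over $k$ gives (\ref{eq_Q}).
\PROOFend

\begin{lemma}
\label{lem_atmost}
If $B\in\Omega$ and $\|B\|\leq1/2$, each sign pattern carries at most one solution.
\end{lemma}

\PROOFstart
Let $\chi$, $\chi'$ be the phases of two solutions with the same pattern. Fix $i,j$ and put
\[
\Delta_k=\chi_{i,k}-\chi_{j,k},\qquad
\Delta'_k=\chi'_{i,k}-\chi'_{j,k},\qquad
w_0=\frac12\Bigl(1-\sum_{k=1}^Nw_k\Bigr)>0 .
\]
Equation (\ref{eq_NM}) can be written in either of the forms
\[
\sin^2\frac{\chi_{i,j}}2=w_0+\sum_{k=1}^Nw_k\sin^2\frac{\Delta_k}2,
\qquad
\cos^2\frac{\chi_{i,j}}2=w_0+\sum_{k=1}^Nw_k\cos^2\frac{\Delta_k}2,
\]
and the same holds for $\chi'$. The angles $\chi_{i,j}$, $\chi'_{i,j}$ both lie in $(0,\pi)$ or both in $(-\pi,0)$. The left hand sides below are therefore positive, and the Cauchy--Schwarz inequality gives
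\begin{align*}
\sin\frac{\chi_{i,j}}2\sin\frac{\chi'_{i,j}}2&\ \geq\ w_0+\sum_{k=1}^Nw_k\sin\frac{\Delta_k}2\sin\frac{\Delta'_k}2,\\
\cos\frac{\chi_{i,j}}2\cos\frac{\chi'_{i,j}}2&\ \geq\ w_0+\sum_{k=1}^Nw_k\cos\frac{\Delta_k}2\cos\frac{\Delta'_k}2 .
\end{align*}
Add these and put $\eta=(\chi-\chi')/2$. The result is
\[
1-\cos\eta_{i,j}\ \leq\ \sum_{k=1}^Nw_k\bigl(1-\cos(\eta_{i,k}-\eta_{j,k})\bigr),
\]
which is (\ref{eq_y}) for $y_{i,j}=1-e^{\Ii\eta_{i,j}}$ and $\kappa=1$. By (\ref{eq_Q}), $\sum_iv_iB_{i,k}y_{i,k}=0$ for every $k$. Taking real parts we find $\cos\eta_{i,k}=1$ for all $i,k$. Since $|\eta_{i,k}|<\pi/2$, we conclude that $\chi=\chi'$.
\PROOFend

\begin{lemma}
\label{lem_atleast}
If $B\in\Omega$ and $\|B\|<1/2$, each sign pattern carries a solution.
\end{lemma}

\PROOFstart
We begin with the fixed point argument of \cite{Ne68,Ma69}. The continuous map
\[
\chi_{i,j}\ \longmapsto\ \epsilon_{i,j}\arccos\sum_kw_k\cos(\chi_{i,k}-\chi_{j,k})
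\]
sends the cube of symmetric matrices with $0\leq\epsilon_{i,j}\chi_{i,j}\leq\pi$ into its interior. By Brouwer's theorem (\ref{eq_NM}) has a solution with the required signs.

It remains to obtain the imaginary part of the unitarity relation. For the real symmetric matrices $R=\Re T$ and $P=\Im T$, equation (\ref{eq_NM}) reads $P=R^2+P^2$, that is $(I-2P)^2=I-4R^2$. As $\|P\|\leq\|B\|<1/2$, the matrix $I-2P$ is the positive square root of $I-4R^2$, so it commutes with $R$. Hence $S=(I-2P)+2\Ii R$ is unitary.
\PROOFend

\subsection{Continuation to larger moduli}

\begin{lemma}
\label{lem_defect}
If $B\in\Omega$ and $2\|B\|\sin\mu<1$, then $\DEFECT(S)=0$ for every solution $S$.
\end{lemma}

\PROOFstart
A tangent vector in the kernel leaves the moduli unchanged to first order, so it is given by a real symmetric variation $\eta$ of $\chi$. With $\Delta_k$ as above, differentiation of (\ref{eq_NM}) gives
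\[
\eta_{i,j}\sin\chi_{i,j}=\sum_kw_k\,(\eta_{i,k}-\eta_{j,k})\sin\Delta_k .
\]
Let $W=\sum_kw_k\leq\sin\mu$. By (\ref{eq_NM}) and the Cauchy--Schwarz inequality,
\[
\sum_kw_k\sin^2\Delta_k\ \leq\ W-\frac{\cos^2\chi_{i,j}}{W}\ \leq\ W\sin^2\chi_{i,j} .
\]
A second use of that inequality shows that $\eta$ satisfies (\ref{eq_y}) with $\kappa=\sin\mu$. By Lemma \ref{lem_sum}, $\eta=0$.
\PROOFend

\begin{theorem}
\label{thm_positive}
Let $B\in\Omega$ and let $\epsilon$ be any sign pattern.
\begin{description}
\item[a)] There is a solution with the pattern $\epsilon$.
\item[b)] If $2\|B\|\sin\mu<1$, it is unique. This is so, in particular, if $\|B\|\leq1/2$ or if $\sin\mu<1/\sqrt2$.
\end{description}
\end{theorem}

\PROOFstart
Let $\Omega'\subset\Omega$ be the open set on which $2\|B\|\sin\mu<1$. Both $\sin\mu$ and $\|B\|$ are homogeneous of degree one in $B$. Two points of $\Omega$, or of $\Omega'$, can therefore be joined within that set by scaling them down sufficiently and following a segment. So both sets are connected.

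Let $\SYM_\epsilon$ be the open set of all $S\in\SYM$ which satisfy $f(S)\in\Omega$ and have the pattern $\epsilon$. Then $f:\SYM_\epsilon\to\Omega$ is a smooth map between manifolds of equal dimension. It is also proper. Indeed, the preimage in $\SYM$ of a compact subset of $\Omega$ is compact, and the finitely many disjoint open sets $\SYM_\epsilon$ divide it into compact pieces. By Lemmas \ref{lem_atmost} and \ref{lem_atleast}, each $B\in\Omega$ with $\|B\|<1/2$ has exactly one preimage in $\SYM_\epsilon$.

{\bf a)} For a proper map onto a connected manifold of the same dimension, the parity of the number of preimages is the same for all regular values. (Join two of them by an arc transverse to the map. The preimage of the arc is a compact one--dimensional manifold bounded by the two fibres.) By Sard's theorem there is a regular value with $\|B\|<1/2$, so this number is odd. A point without preimages would be a regular value, so there is no such point.

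{\bf b)} By Lemma \ref{lem_defect}, over $\Omega'$ the map $f$ is a proper local diffeomorphism, hence a finite covering. As $\Omega'$ is connected, the number of sheets is constant, and it equals one.
\PROOFend

There are $2^{N(N+1)/2}$ sign patterns, so Lemma \ref{lem_orbit} gives the following.

\begin{corollary}
\label{cor_count}
For $N\geq3$ and $B\in\Omega$ there are at least $2^{N(N-3)/2}$ inequivalent solutions. Equality holds if and only if each sign pattern carries only one solution. In particular it holds if $2\|B\|\sin\mu<1$.
\end{corollary}

\section{Several solutions with the same signs}
\label{sec_main}

\subsection{Statement of the main result}

\begin{theorem}
\label{thm_main}
Let $N\geq7$ and $1/2<b<1$. There exists $B\in\Omega$ with $\|B\|=b$ which has three pairwise inequivalent solutions with the same sign pattern.
\end{theorem}

Combined with Theorem \ref{thm_positive}, this answers (*) for each value of the norm. For $N\geq7$ and $0<b<1$, the signs determine the solution for all $B\in\Omega$ of norm $b$ if and only if $b\leq1/2$.

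We first construct three symmetric $6\times6$ matrices whose rows fail to be orthogonal by one and the same small term of rank one. We then remove that term by adding $N-6$ weakly coupled channels.

\subsection{Six channels}

For $c>1$ and small $\tau\geq0$ put
\begin{equation}
\label{eq_a}
a=1+c+\tau+\tfrac38\tau^2,\qquad \rho=\sqrt{a^2+c^2+4+2\tau},
\end{equation}
and consider the matrix
\begin{equation}
\label{eq_M}
M=\left[\begin{array}{ccc|ccc}
a&p&p&q&r&r\\
p&a&p&r&q&r\\
p&p&a&r&r&q\\ \hline
q&r&r&a&p&p\\
r&q&r&p&a&p\\
r&r&q&p&p&a
\end{array}\right],
\qquad
\begin{array}{l}
p=-e^{-\Ii\chi},\\[1mm]
q=\Ii c\,e^{\Ii\phi},\\[1mm]
r=\Ii e^{\Ii\psi}.
\end{array}
\end{equation}
Its diagonal and the moduli of its entries do not depend on the real angles $\chi,\phi,\psi$. Let $u=[1,1,1,-1,-1,-1]^T$.

\begin{lemma}
\label{lem_gram}
The equality
\begin{equation}
\label{eq_gram}
MM^*=\rho^2I_6-2\tau\,uu^T
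\end{equation}
holds if and only if
\begin{align}
a\cos\chi&=1+c\cos(\psi-\phi)+\tau,\label{eq_1}\\
ac\sin\phi&=2\sin(\chi+\psi)-\tau,\label{eq_2}\\
a\sin\psi&=c\sin(\chi+\phi)+\sin(\chi+\psi)-\tau.\label{eq_3}
\end{align}
\end{lemma}

\PROOFstart
The matrix $MM^*$ has the same arrangement of equal entries as $M$, and
\begin{align*}
[MM^*]_{1,1}&=a^2+c^2+4,\\
[MM^*]_{1,2}&=2\,\Re(a\overline p+q\overline r)+|p|^2+|r|^2
   =2\bigl(-a\cos\chi+c\cos(\psi-\phi)+1\bigr),\\
[MM^*]_{1,4}&=2\,\Re(a\overline q+2p\overline r)
   =2\bigl(-ac\sin\phi+2\sin(\chi+\psi)\bigr),\\
[MM^*]_{1,5}&=2\,\Re(a\overline r+p\overline q+p\overline r)
   =2\bigl(-a\sin\psi+c\sin(\chi+\phi)+\sin(\chi+\psi)\bigr).
\end{align*}
By (\ref{eq_gram}) these should be $\rho^2-2\tau$, $-2\tau$, $2\tau$ and $2\tau$, respectively.
\PROOFend

\begin{lemma}
\label{lem_three}
Let $c_0>1$. For all $c$ near $c_0$ and all sufficiently small $\tau>0$, uniformly in $c$, the system (\ref{eq_1})--(\ref{eq_3}) has three solutions depending continuously on $(c,\tau)$. They have three different values of $\chi$, and they satisfy
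\begin{equation}
\label{eq_range}
0<\chi<\frac\pi2,\qquad|\phi|<\frac\pi2,\qquad|\psi|<\frac\pi2 .
\end{equation}
\end{lemma}

\PROOFstart
{\bf Two small solutions.} By (\ref{eq_a}), equation (\ref{eq_1}) is the same as
\[
a(1-\cos\chi)=c\bigl(1-\cos(\psi-\phi)\bigr)+\tfrac38\tau^2 .
\]
Substitute $(\chi,\phi,\psi)=\tau(X,Y,Z)$, divide this equation by $\tau^2/2$, and divide (\ref{eq_2}) and (\ref{eq_3}) by $\tau$. The resulting system extends analytically to $\tau=0$, where it becomes
\begin{align}
(c+1)X^2&=c(Z-Y)^2+\tfrac34,\label{eq_l1}\\
c(c+1)Y-2Z&=2X-1,\label{eq_l2}\\
c(Z-Y)&=(c+1)X-1.\label{eq_l3}
\end{align}
The last two equations determine $Y$ and $Z$ as affine functions of $X$, since their determinant is $c(c-1)(c+2)\neq0$. Inserting (\ref{eq_l3}) into (\ref{eq_l1}) we get
\[
(X-1)^2=\frac{c}{4(c+1)},
\qquad\mbox{that is}\qquad
X=X_\pm=1\pm\frac12\sqrt{\frac{c}{c+1}} .
\]
Both roots are simple, so the Jacobian of (\ref{eq_l1})--(\ref{eq_l3}) is non--singular at both solutions. The Implicit Function Theorem, with parameters $(c,\tau)$, gives two solutions of the original system with
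\[
\chi=\tau X_\pm+O(\tau^2),\qquad\phi=O(\tau),\qquad\psi=O(\tau).
\]
They satisfy (\ref{eq_range}) because $X_\pm>0$.

{\bf The third solution.} Let $\tau=0$, so that $a=c+1$. Take $\psi=\pi/2-\chi$, and take $\phi\in(0,\pi/2)$ with $\sin\phi=2/(ac)$. Then (\ref{eq_2}) holds, while (\ref{eq_1}) and (\ref{eq_3}) both become
\begin{equation}
\label{eq_third}
a\cos\chi=1+c\sin(\chi+\phi).
\end{equation}
The left hand side is the larger one at $\chi=0$ and the smaller one at $\chi=\pi/2$. Hence there is a root $\chi\in(0,\pi/2)$. At this root $s=\sin(\chi+\phi)$ is less than $1$, since $\cos\chi<1$.

The Jacobi matrix of the differences of the two sides of (\ref{eq_1})--(\ref{eq_3}), with respect to $(\chi,\phi,\psi)$, is
\[
\left[\begin{array}{ccc}
-a\sin\chi&-c\cos(\chi+\phi)&c\cos(\chi+\phi)\\
0&ac\cos\phi&0\\
-c\cos(\chi+\phi)&-c\cos(\chi+\phi)&a\sin\chi
\end{array}\right].
\]
It is non--singular, because by (\ref{eq_third})
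\[
a^2\sin^2\chi-c^2\cos^2(\chi+\phi)=(1+c)^2-(1+cs)^2-c^2(1-s^2)=2c(1-s)>0 .
\]
So this solution persists for $(c,\tau)$ near $(c_0,0)$. It satisfies (\ref{eq_range}), and its angle $\chi$ stays away from zero.
\PROOFend

\subsection{Completion to a unitary matrix}

We now prove Theorem \ref{thm_main}.
\medskip

\PROOFstart
Let $\rho_0(c)=\sqrt{2c^2+2c+5}$ be the value of $\rho$ at $\tau=0$. For $c>1$ it exceeds $3$, and the function
\begin{equation}
\label{eq_beta}
\beta(c)=\frac12+\frac{3}{2\rho_0(c)}
\end{equation}
decreases strictly from $1$ to $1/2$ on $(1,\infty)$. Choose $c_0$ with $\beta(c_0)=b$, and a compact interval $[c_1,c_2]\subset(1,\infty)$, with $c_1<c_0<c_2$, on which Lemma \ref{lem_three} applies. All limits as $\tau\to0$ below are uniform on this interval. Let $M$ be any of the three matrices (\ref{eq_M}) provided by that lemma.

{\bf Step 1: the added channels.} We have $Mu=\lambda u$ with $\lambda=a+2p-q-2r$. Since $M$ is symmetric and $u$ is real, $M$ also preserves $u^\perp$. By (\ref{eq_gram}), $M/\rho$ is unitary on $u^\perp$, and
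\[
|\lambda|=\gamma,\qquad\mbox{where}\quad\gamma=\sqrt{\rho^2-12\tau}>0 .
\]
Let $m=N-6$, let $\ONES$ be the column of $m$ ones, and put
\[
G=\omega\left(\frac{\gamma}{m}J_m+\rho e^{\Ii\tau}\Bigl(I_m-\frac1mJ_m\Bigr)\right).
\]
Here the unimodular number $\omega$ is chosen so that the common diagonal entry $g$ of $G$ is positive. The matrix $G$ is the same for all three choices of $M$, and $G\to\rho_0I_m$ as $\tau\to0$. For $m\geq2$ its common off--diagonal entry $g'$ is not real, because
\[
\frac{g'}{g}=\frac{\gamma-\rho e^{\Ii\tau}}{\gamma+(m-1)\rho e^{\Ii\tau}}
\]
is the image of the non--real number $e^{\Ii\tau}$ under an invertible real M\"obius map. For $m=1$ put $g'=0$.

As $|\lambda|=\gamma$, there is a complex number $h$, unique up to sign, with
\[
|h|^2=\frac{2\tau}{m},\qquad\lambda\overline h+h\,\overline\omega\gamma=0 .
\]
Define the symmetric $N\times N$ matrix
\begin{equation}
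\label{eq_V}
V=\frac1\rho\left[\begin{array}{c|c}
M&h\,u\ONES^T\\ \hline
\rule{0cm}{0.4cm}h\,\ONES u^T&G
\end{array}\right].
\end{equation}
It preserves the subspaces $u^\perp\oplus0$ and $0\oplus\ONES^\perp$ and is unitary on them. On their orthogonal complement, in the basis $u/\sqrt6$, $\ONES/\sqrt m$, it acts as
\[
\frac1\rho\left[\begin{array}{cc}
\lambda&\sqrt{6m}\,h\\
\sqrt{6m}\,h&\omega\gamma
\end{array}\right],
\]
which is unitary by the choice of $h$. Hence $V\in\SYM$. The three matrices $V$ have the same positive diagonal and the same moduli, and none of their entries is zero.

{\bf Step 2: the inequalities (\ref{eq_polygon}).} We verify them for $V$, after multiplication by $\rho^2$. There are four kinds of entries $\rho V_{i,j}$ with $i\neq j$.
\begin{itemize}
\item For an entry $p$ or $r$ the inequality reads $2+2c+2\tau<2a$. It holds by (\ref{eq_a}).
\item For an entry $q$ it reads $4+2\tau<2ac$. It holds for small $\tau$, since $c(c+1)>2$.
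\item For an entry $\pm h$ it reads $\bigl(4+c+(m-1)|g'|\bigr)|h|<(a+g)|h|$. After division by $|h|$, the two sides tend to $4+c$ and $1+c+\rho_0$. It holds for small $\tau$, since $\rho_0>3$.
\item For an entry $g'$ it reads $(m-2)|g'|^2+6|h|^2<2g|g'|$. By orthogonality of the two rows concerned, the left hand side equals $-2g\,\Re g'$. It holds because $g'$ is not real.
\end{itemize}

{\bf Step 3: the norm.} As $\tau\to0$, all entries of $f(V)$ outside the upper left $6\times6$ block tend to zero. That block tends to a symmetric matrix with positive entries and with all row sums equal to
\[
\frac12\Bigl(1-\frac{1+c}{\rho_0}\Bigr)+\frac{4+c}{2\rho_0}=\beta(c).
\]
Hence $\|f(V)\|\to\beta(c)$. Fix $\tau>0$ so small that Steps 1 and 2 apply for all $c\in[c_1,c_2]$, and that $\|f(V)\|$ is greater than $b$ at $c_1$ and less than $b$ at $c_2$.

Now put $S=e^{\Ii\theta}V$. By compactness there is a small $\theta>0$, independent of $c$, such that (\ref{eq_polygon}) and these two inequalities for the norm hold for $S$ as well. The diagonal of $S$ is not real, so $B=f(S)$ belongs to $\Omega$ by Lemma \ref{lem_polygon}. This matrix $B$ is the same for all three choices of $M$, and it depends continuously on $c$. We may therefore choose $c$ so that $\|B\|=b$.

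{\bf Step 4: the signs.} By (\ref{eq_range}) the imaginary parts of $p,q,r$, which are $\sin\chi$, $c\cos\phi$ and $\cos\psi$, are positive. We may assume that $\theta$ in Step 3 was taken so small that, for all $c\in[c_1,c_2]$, every entry of $e^{\Ii\theta}M$ has positive imaginary part. The block $e^{\Ii\theta}G$ is common to the three solutions. Finally $\Im(e^{\Ii\theta}h)\neq0$, because $B\in\Omega$, and for each solution we choose the sign of $h$ to make this number positive. The three solutions then have the same sign pattern.

The quantity
\[
\Re\frac{S_{1,2}^2}{S_{1,1}S_{2,2}}=\frac{\cos2\chi}{a^2}
\]
is invariant under equivalence, and by Lemma \ref{lem_three} it takes three different values. So the solutions are pairwise inequivalent.
\PROOFend

\subsection{Some consequences}

\noindent{\bf i).} The number of solutions.

By Corollary \ref{cor_count}, the moduli of Theorem \ref{thm_main} admit more than $2^{N(N-3)/2}$ inequivalent solutions. So for every $N\geq7$ this number is the minimum over $\Omega$, but not the maximum.
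\medskip

\noindent{\bf ii).} Constant signs and a known absorption.

Above an inelastic threshold one adds an absorption term to the unitarity relation, as in \cite{AJW72}. Let $T'$ and $B'$ be the upper left $6\times6$ blocks of $T$ and $B$ in our construction. All entries of $\Re T'$ are positive, and by (\ref{eq_V})
\[
\Im T'=T'T'^*+\Lambda,\qquad\Lambda=\frac{\tau}{2\rho^2}\,uu^T .
\]
Since $|\Lambda_{i,j}|=\sum_{k>6}B_{i,k}B_{j,k}$, we also have $[B'^2]_{i,j}+|\Lambda_{i,j}|<B'_{i,j}$. Thus three different amplitudes with positive real parts share their moduli and their absorption matrix, although the Newton--Martin condition holds with the absorption included. The matrix $\Lambda$ can be made arbitrarily small.
\medskip

\noindent{\bf iii).} One channel without rotational symmetry.

Let $\nu$ be the normalized measure on the unit sphere. Take smooth non--negative functions $\xi_1,\ldots,\xi_7$ of norm one in $L^2(\nu)$ which have disjoint supports, are even, and are invariant under rotations about one axis. For each of our three matrices $T$ of size $7$ put
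\[
F(n,n')=\sum_{i,j}\xi_i(n)\,T_{i,j}\,\xi_j(n') .
\]
These are smooth amplitudes, invariant under time reversal and parity, and $\Im T=TT^*$ gives the elastic unitarity relation for $F$. They have the same modulus $\sum_{i,j}\xi_i(n)B_{i,j}\xi_j(n')$, their real parts have the same sign at every point, and
\[
\int|F(n,n'')|\,|F(n',n'')|\,d\nu(n'')\ \leq\ \sin\mu\cdot|F(n,n')|,\qquad\sin\mu<1 .
\]
These amplitudes vanish on part of their domain and are not functions of $n\cdot n'$, so they lie outside the setting of \cite{Ma69}.

\section{Conclusions}
\label{sec_conclusions}

For symmetric unitary matrices the condition $\sin\mu<1$ guarantees a solution for every choice of signs of $\Re T$, but it does not guarantee uniqueness. Uniqueness holds when $2\|B\|\sin\mu<1$. For every $N\geq7$ it fails at each value of $\|B\|$ between $1/2$ and $1$, so the constant in this criterion cannot be improved.

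Several questions remain. We do not know the smallest size for which (*) fails. The infimum of $\sin\mu$ over all counterexamples is at least $1/\sqrt2$ and less than $1$, and its value is unknown. Finally, our construction uses the opposite signs with which the added channels couple to the two halves of the six channel block. It therefore says nothing about unitary matrices for which all entries of $\Re T$ are positive, or about Martin's conjecture for a single rotationally symmetric channel.

\begin{thebibliography}{99}

\bibitem{Cr66}
J. H. Crichton,
Phase-shift ambiguities for spin-independent scattering,
{\sl Nuovo Cimento} {\bf A 45}, 256--258 (1966).

\bibitem{Ne68}
R. G. Newton,
Determination of the amplitude from the differential cross section by unitarity,
{\sl J. Math. Phys.} {\bf 9}, 2050--2055 (1968).

\bibitem{Ma69}
A. Martin,
Construction of the scattering amplitude from the differential cross-sections,
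{\sl Nuovo Cimento} {\bf A 59}, 131--152 (1969).

\bibitem{AJW72}
D. Atkinson, P. W. Johnson and R. L. Warnock,
Determination of the scattering amplitude from the differential cross-section and unitarity,
{\sl Commun. Math. Phys.} {\bf 28}, 133--158 (1972).

\bibitem{GK84}
A. D. Gangal and J. Kupsch,
Determination of the scattering amplitude,
{\sl Commun. Math. Phys.} {\bf 93}, 333--339 (1984).

\bibitem{DSZ23}
A. Dersy, M. D. Schwartz and A. Zhiboedov,
Reconstructing $S$-matrix phases with machine learning,
arXiv:2308.09451.

\bibitem{MN74}
G. Mennessier and J. Nuyts,
{\sl J. Math. Phys.} {\bf 15}, 1525 (1974).

\bibitem{AMM91}
G. Auberson, A. Martin and G. Mennessier,
On the reconstruction of a unitary matrix from its moduli,
{\sl Commun. Math. Phys.} {\bf 140}, 523--542 (1991).

\bibitem{TZ08}
W. Tadej and K. \.Zyczkowski,
Defect of a unitary matrix,
{\sl Linear Algebra Appl.} {\bf 429}, 447--481 (2008).

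\end{thebibliography}
\end{document}
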